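\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\En}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\,\mathrm{d}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\supp}{\mathrm{supp}}

\title[Distributional subharmonicity on Dirichlet spaces]{Distributional subharmonicity on regular Dirichlet spaces, and the optimal form of a conjecture by Braverman, Milatovic, Shubin}
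\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define distributional $\lambda$--subharmonicity for $L^1_\loc$--functions on an arbitrary regular Dirichlet space, and prove the positivity conjecture of Braverman, Milatovic and Shubin on every such space that is complete. No smoothing property, locality or irreducibility is assumed. The usual hypothesis $f\in L^q$, $1<q<\infty$, is replaced by a condition on the distribution function of $f_-$, which is shown to be exactly optimal. It holds in the Lorentz space $L^{1,1/2}$, while there are counterexamples in $L\log L$ and in $L^{1,r}$ for all $r>1/2$. We also obtain a Liouville theorem under the same condition, and a regularity theorem for subharmonic functions on strongly local spaces that need not be locally smoothing.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $X$ is called \emph{$L^q$-positivity preserving}, where $q\in[1,\infty]$, if all $f\in L^q(X)$ satisfy
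\begin{equation}\label{pp}
(-\Delta+1)f\geq 0\ \text{ as a distribution}\quad\Longrightarrow\quad f\geq 0 .
\end{equation}
The following is known about this property:
\begin{itemize}
\item for $q=2$ it implies essential self-adjointness, and Braverman, Milatovic and Shubin (BMS) conjectured that it holds on all complete manifolds \cite{bms},
\item on complete manifolds it does hold for all $q\in(1,\infty)$, by work of Pigola, Valtorta and Veronelli \cite{pv,pvv},
\item for $q=1$ and $q=\infty$ it can fail on complete manifolds \cite{bm}.
\end{itemize}

G\"uneysu, Pigola, Stollmann and Veronelli \cite{gpsv} carried the conjecture over to strongly local Dirichlet spaces. Having no test functions at their disposal, they replace subharmonic distributions by \emph{locally $\lambda$--shift defective} functions, which are defined through local heat semigroups. They work on \emph{locally smoothing} spaces, where these semigroups are ultracontractive and have Feller properties. On such spaces they prove that $(f-c)_+^{q/2}$ is locally in the form domain for every locally $\lambda$--shift defective $f$ and all $c\geq0$, $q>1$. They deduce $L^q$-positivity preservation, $1<q<\infty$, for spaces which are in addition intrinsically complete and irreducible. This leaves three questions:
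\begin{itemize}
\item Does the conjecture hold on Dirichlet spaces in a literally distributional form?
\item Is any hypothesis on the space needed besides completeness?
\item Which integrability of $f$ is really required?
\end{itemize}

For the first question, let $H\geq0$ be the generator of a regular Dirichlet form on $L^2(X,\m)$. We take as test functions the bounded, compactly supported $\phi\in\dom(H)$ with $H\phi\in L^p(X,\m)$ for all $p\in[2,\infty)$. On manifolds the resulting notion of subharmonicity is the usual distributional one, and in general it includes the positive parts of the functions considered in \cite{gpsv} (Proposition \ref{consistent}). It is not evident that nonzero test functions exist, and we never construct one. Instead, a separation argument shows that every distributional subsolution can be approximated by subsolutions from $\dom(H)$ (Lemma \ref{approx}). This lemma holds on every regular Dirichlet space, and it takes over the role of local smoothing.

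The other two questions are answered by our main result, Theorem \ref{bmsthm}. Call the space \emph{complete} if it has exhausting cut-off functions whose energy densities are uniformly bounded. This is implied by intrinsic completeness, and it allows jumps and killing. We prove that \emph{on every complete regular Dirichlet space, a distributional solution $f\in L^1_\loc(X,\m)$ of $(H+1)f\geq0$ is nonnegative, provided that}
\begin{equation}\label{tailintro}
\int_c^\infty\sqrt{\frac{\m\{f<-t\}}{t}}\Id t<\infty\quad\text{for all }c>0.
\end{equation}
This covers $L^q$ and weak $L^q$ for $1<q<\infty$, as well as $L\log^{1+\epsilon}L$ and $L^{1,1/2}$. The condition cannot be weakened at all: \emph{any} monotone bound on $\m\{f<-t\}$ which violates \eqref{tailintro} is satisfied by a smooth counterexample on a complete surface (Theorem \ref{sharp}).

The proof rests on a Caccioppoli inequality for distributional subsolutions, Theorem \ref{cacc}, which has two further consequences. Theorem \ref{reg} removes local smoothing from the regularity theorem of \cite{gpsv}, and extends it to a Weyl lemma for distributional subsolutions. Theorem \ref{liouville} is a Liouville theorem of the type of Yau \cite{yau} and Sturm \cite{sturm}. For nonlocal forms the closest result is that of Hua, Keller, Lenz and Schmidt \cite[Theorem 1.2]{hkls}. It concerns nonnegative weak subsolutions in $L^q$, and for $q>2$ it requires that $\m$ be finite, or that $f\in L^r$ for some $r\geq 2q-2$, or that the jump size be finite and $f\in L^{2q-2}_\loc$. These restrictions turn out to be unnecessary.

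Several ideas used below have a history. Approximating solutions by duality is the method of Lax \cite{lax} and Malgrange \cite{malgrange} for Runge theorems. Energy estimates for truncations are familiar from elliptic equations with $L^1$--data \cite{bbggpv}, and pointwise estimates of the jump part are the tool of \cite{hkls}. We obtain \eqref{tailintro} from weights $\Lambda$ with $\int^\infty\mathrm{d}t/\Lambda(t)<\infty$. To our knowledge, Liouville theorems on complete manifolds under conditions of this kind go back to Nadirashvili \cite{nad}, and we claim no novelty for their sufficiency in the smooth case. Our counterexamples are warped products, as in \cite{ls,mt,bm}. On RCD--spaces, a Weyl lemma based on test functions with bounded Laplacian is proved in \cite{pzz}. Refinements of \eqref{pp} on manifolds in other directions, namely growth conditions and removable sets, are found in \cite{bfp,blv,pvv}.

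The paper is arranged as follows. Section \ref{s2} fixes notation, and Section \ref{s3} introduces complete spaces. Section \ref{s4} defines distributional subharmonicity, compares it with earlier notions and proves the approximation lemma. Section \ref{s5} contains the Caccioppoli inequality and the regularity theorem, and Section \ref{s6} the BMS-conjecture and the Liouville theorem. The counterexamples are constructed in the appendix.

\section{Regular Dirichlet spaces}\label{s2}

All functions are real-valued. The facts recalled here can be found in \cite{fot,cf}.

\begin{definition}
A \emph{regular Dirichlet space} $(X,\m,\En,\F)$ consists of a locally compact separable metrizable space $X$, a Radon measure $\m$ of full support, and a symmetric Dirichlet form $(\En,\F)$ in $L^2(X,\m)$ such that $\F\cap C_c(X)$ is dense both in $\F$ and, uniformly, in $C_c(X)$.
\end{definition}

We fix such a space and write $L^p=L^p(X,\m)$, $\En(u)=\En(u,u)$ and $\En_\lambda=\En+\lambda\langle\cdot,\cdot\rangle$. Let $H\geq0$ be the associated self-adjoint operator. For $\alpha>0$ the operator $\alpha(H+\alpha)^{-1}$ preserves positivity and is a contraction in every $L^p$. We will often use lower semicontinuity: if $(w_n)$ is bounded in $\F$ and $w_n\to w$ in $L^2$, then $w\in\F$, $w_n\to w$ weakly in $\F$, and $\En(w)\leq\liminf\En(w_n)$.

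The space $\F_c$ consists of the compactly supported elements of $\F$, and $\F_\loc$ of the functions which agree with an element of $\F$ on each relatively compact open set. We always use their quasi-continuous representatives. The Beurling--Deny formula reads
\begin{equation}\label{bd}
\En(u,v)=\int\mathrm{d}\Gamma^c(u,v)+\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(\mathrm{d}x,\mathrm{d}y)+\int uv\Id\kappa,
\end{equation}
with a symmetric jump measure $J$ and a killing measure $\kappa$. The space is \emph{strongly local} if $J=0$ and $\kappa=0$. The \emph{energy measure} of $u\in\F$ is the finite measure
$$
\Gamma(u)(\mathrm{d}x):=\Gamma^c(u,u)(\mathrm{d}x)+\int_{y\in X}\big(u(x)-u(y)\big)^2J(\mathrm{d}x,\mathrm{d}y).
$$
The local part $\Gamma^c$ extends to $\F_\loc$ and satisfies the Leibniz rule and the Cauchy--Schwarz inequality. The image of $\Gamma^c(u):=\Gamma^c(u,u)$ under $u$ is absolutely continuous with respect to Lebesgue measure \cite{bh,cf}. Hence $\Gamma^c(u)$ does not charge the level sets of $u$, and the chain rule $\mathrm{d}\Gamma^c(\eta(u),v)=\eta'(u)\Id\Gamma^c(u,v)$ holds for all Lipschitz functions $\eta$.

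Let $\lambda\geq0$. As in \cite{flw,hkls}, a function $f\in\F_\loc$ is \emph{weakly $\lambda$--subharmonic} if $\iint_{K\times X}(f(x)-f(y))^2\Id J<\infty$ for all compact $K$, and $\En_\lambda(f,\phi)\leq0$ for all $0\leq\phi\in\F_c$, where $\En(f,\phi)$ is given by \eqref{bd}. It is \emph{weakly $\lambda$--harmonic} if the same holds for $-f$.

\section{Complete spaces}\label{s3}

\begin{definition}\label{complete}
A \emph{cut-off function} is a function $\chi\in\F\cap C_c(X)$ with $0\leq\chi\leq1$. It is a cut-off function \emph{for} a set $K$ if $\chi=1$ on $K$, and it is \emph{Lipschitz} if $\Gamma(\chi)\leq C\m$ for some $C<\infty$. The space is \emph{complete} if there is a constant $C$ such that every compact set has a cut-off function $\chi$ with $\Gamma(\chi)\leq C\m$.
\end{definition}

On graphs this is the $\chi$-completeness of \cite{at}. A related notion for strongly local forms appears in \cite{erst}.

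\begin{example}\label{ex1}
\textbf{Intrinsically complete spaces:} Suppose that the space is strongly local, and that its intrinsic metric $\mathsf d$ is complete and induces the topology. Then closed balls are compact (see \cite[Section 7]{gpsv}). Cover a given compact set by unit balls with centres $x_1,\dots,x_N$, and put $\chi:=\max_i\,(2-\mathsf d(x_i,\cdot))_+\wedge1$. Then $\Gamma(\chi)\leq\m$ by \cite[Lemma 1]{sturm}, so the space is complete. This includes complete Riemannian manifolds, finite dimensional RCD--spaces and Carnot groups.
\end{example}

\begin{example}
\textbf{Nonlocal forms:} The space is complete whenever it has an intrinsic metric in the sense of \cite{flw} with relatively compact balls; see \cite[Lemma 3.3]{hkls}. For instance, let $j\geq0$ be a symmetric kernel on $\IR^n$ with
$$
\sup_x\int\big(1\wedge|x-y|^2\big)\,j(x,y)\Id y<\infty .
$$
The pure jump form with $J=j\Id x\Id y$, defined as the closure from compactly supported Lipschitz functions, is complete. No lower bound on $j$ is needed.
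\end{example}

Like intrinsic completeness, Definition \ref{complete} excludes spaces with singular energy measures, such as the Sierpinski gasket. On these spaces we only improve the regularity theorem of \cite{gpsv}.

\section{A distributional notion of subharmonic functions}\label{s4}

\begin{definition}\label{dist}
The space of \emph{test functions} is
$$
\T:=\big\{\phi\in\dom(H)\cap L^\infty:\ \supp(\phi)\text{ is compact},\ H\phi\in L^p\text{ for all }p\in[2,\infty)\big\}.
$$
Given $\lambda\geq0$, we call $f\in L^1_\loc$ \emph{distributionally $\lambda$--subharmonic} if
\begin{equation}\label{sub}
\int f\,(H+\lambda)\phi\Id\m\leq0
\end{equation}
for all $0\leq\phi\in\T$ for which the integral exists in $[-\infty,\infty]$. We call $f$ \emph{distributionally $\lambda$--superharmonic} if $-f$ is distributionally $\lambda$--subharmonic.
\end{definition}

Let us recall the notion from \cite{gpsv}. On a strongly local space, $f\in L^1_\loc$ is \emph{locally $\lambda$--shift defective} if for each relatively compact open $U$ there is a weakly $\lambda$--harmonic $g\in C_b(U)$ such that $h:=f|_U-g$ satisfies
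\begin{equation}\label{defective}
h\leq0\quad\text{and}\quad e^{-\lambda t}P^U_th\geq h\quad\text{for all }t>0.
\end{equation}
Here $P^U$ is the semigroup of the part of $\En$ in $U$. The condition $h\leq0$ is not listed in \cite{gpsv}, because it is automatic on locally smoothing spaces \cite[Lemma 4.6]{gpsv}. For $\lambda>0$ it is automatic on every space, as one sees by letting $t\to\infty$.

\begin{proposition}\label{consistent}
Let $\lambda\geq0$.

\emph{(a)} On a Riemannian manifold, $f\in L^1_\loc$ is distributionally $\lambda$--subharmonic if and only if $\Delta f\geq\lambda f$ in the usual sense of distributions.

\emph{(b)} Weakly $\lambda$--subharmonic functions are distributionally $\lambda$--subharmonic.

\emph{(c)} If the space is strongly local and $f$ is locally $\lambda$--shift defective, then $f_+$ belongs to $\F_\loc\cap L^\infty_\loc$ and is weakly $\lambda$--subharmonic.
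\end{proposition}

\begin{proof}
(a) One direction follows from $C_c^\infty(X)\subset\T$. If $\Delta f\geq\lambda f$, then $\Delta f$ is locally a signed measure, so $f\in L^r_\loc$ for some $r\in(1,2)$ by elliptic regularity. Likewise every $0\leq\phi\in\T$ belongs to $W^{2,r/(r-1)}_\loc$. By a partition of unity and mollification, $\phi$ is a limit in this space of nonnegative smooth functions supported in a fixed compact set. This gives \eqref{sub}.

(b) Let $0\leq\phi\in\T$ be such that the integral in \eqref{sub} exists. Choose cut-off functions $\xi_i\uparrow1$ which equal $1$ on a fixed open set $U\supset\supp(\phi)$, and put $f_N:=(f\wedge N)\vee(-N)$. Then $\xi_if_N\in\F$ and
$$
\int\xi_if_N\,(H+\lambda)\phi\Id\m=\En_\lambda(\xi_if_N,\phi).
$$
Let first $i\to\infty$ and then $N\to\infty$. The left side tends to the integral in \eqref{sub}, by monotone convergence for the positive and negative parts. The right side tends to $\En_\lambda(f,\phi)\leq0$, by dominated convergence in \eqref{bd}. For the first limit we use that $J(\supp(\phi)\times(X\setminus U))<\infty$, and for the second that $|f_N(x)-f_N(y)|\leq|f(x)-f(y)|$.

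(c) We use two facts which hold on every strongly local space. A bounded function satisfying \eqref{defective} is weakly $\lambda$--subharmonic on $U$ \cite[Theorem 4.2]{gpsv}. The maximum of two weakly $\lambda$--subharmonic functions is weakly $\lambda$--subharmonic \cite[Lemma 2.3]{gpsv}. Now let $U,g,h$ be as above and $N\geq\|g\|_\infty$. The bounded function $h\vee(-N)$ again satisfies \eqref{defective}, and $f_+=\big(h\vee(-N)+g\big)_+$ on $U$. The claim follows.
\end{proof}

The errors in our approximation will be measured by the convex function
$$
\Theta(t):=t\log^2(1+t),\qquad t\geq0 .
$$

\begin{lemma}[Approximation lemma]\label{approx}
Let $\lambda\geq0$, let $f$ be distributionally $\lambda$--subharmonic and let $K\subset X$ be compact. Then there are $u_n\in\dom(H)$ such that
\begin{itemize}
\item $(H+\lambda+1)u_n\leq f_+$ $\m$-a.e. on $K$,
\item $u_n\to f$ in measure on $K$,
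\item $\int_X\Theta\big((u_n-f_+)_+\big)\Id\m\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Phi(t):=\Theta(t)$ for $t\geq0$ and $\Phi(t):=\sqrt{1+t^2}-1$ for $t\leq0$. This function is convex, and
\begin{equation}\label{growth}
\Phi(t)\leq C_r|t|^r\quad(t\in\IR,\ 1<r\leq2),\qquad\Phi(t)\leq|t|\quad(t\leq0).
\end{equation}
So $I(e):=\int\Phi(e)\Id\m$ is convex and bounded on bounded subsets of $L^2$, hence continuous. Fix $n\in\IN$, let $E:=K\cap\{|f|\leq n\}$, and consider the convex sets
\begin{align*}
\mathscr S&:=\{u\in\dom(H):(H+\lambda+1)u\leq f_+\text{ on }K\},\\
\mathscr D&:=\{d\in L^2:d=f\text{ on }E,\ d\leq f_+\text{ on }X\}.
\end{align*}
It suffices to find $u_n\in\mathscr S$ and $d_n\in\mathscr D$ with $I(u_n-d_n)<1/n$. Indeed, then $u_n-d_n\to0$ in measure and $(u_n-f_+)_+\leq(u_n-d_n)_+$, while $\m(K\cap\{|f|>n\})\to0$.

Suppose that there is no such pair. Then $\mathscr S$ is disjoint from the open convex set $\mathscr D+\{I<1/n\}$. By the Hahn--Banach theorem there is $0\neq\psi\in L^2$ with
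\begin{equation}\label{sep}
\langle u,\psi\rangle\leq\langle d+e,\psi\rangle\quad\text{whenever }u\in\mathscr S,\ d\in\mathscr D,\ I(e)<1/n.
\end{equation}
Take $u=0$ and $d=1_Ef$. Then $-\langle e,\psi\rangle$ is bounded above on $\{I<1/n\}$. By \eqref{growth} and duality, $\psi\in L^p$ for all $p\in[2,\infty)$, and $\psi_+\in L^\infty$. Taking for $e$ a small negative multiple of $\psi$ in \eqref{sep}, we also find $\delta>0$ with
\begin{equation}\label{sep2}
\sup_{u\in\mathscr S}\langle u,\psi\rangle+\delta\leq\inf_{d\in\mathscr D}\langle d,\psi\rangle .
\end{equation}
Both sides are finite, as both sets are nonempty.

Put $\phi:=(H+\lambda+1)^{-1}\psi$. The supremum in \eqref{sep2} equals
$$
\sup\{\langle w,\phi\rangle:\ w\in L^2,\ w\leq f_+\text{ on }K\}.
$$
Its finiteness forces $\phi=0$ on $X\setminus K$ and $\phi\geq0$ on $K$, and then its value is $\int f_+\phi\Id\m$. Moreover $\phi\leq\|\psi_+\|_\infty$, and $H\phi=\psi-(\lambda+1)\phi\in L^p$ for all $p\in[2,\infty)$. Thus $0\leq\phi\in\T$.

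The finiteness of the infimum in \eqref{sep2} forces $\psi\leq0$ on $X\setminus E$. Choose $d\in\mathscr D$ increasing to $f_+$ on $X\setminus E$. By monotone convergence, $f_+\psi$ is integrable over $X\setminus E$ and
$$
\int_Ef\psi\Id\m+\int_{X\setminus E}f_+\psi\Id\m\geq\int f_+\phi\Id\m+\delta .
$$
On $X\setminus E$ we have $f\psi\geq f_+\psi$. Hence $\int f\psi\Id\m$ exists in $(-\infty,\infty]$, and
$$
\int f\,(H+\lambda)\phi\Id\m=\int f\psi\Id\m-\int f\phi\Id\m\geq\delta .
$$
This contradicts \eqref{sub}.
\end{proof}

\section{Caccioppoli inequality and regularity for $\lambda$--subharmonic functions}\label{s5}

\begin{definition}
Let $c>0$.
\begin{itemize}
\item A \emph{$c$-weight} is a nondecreasing function $\Lambda:\IR\to[0,\infty)$ which vanishes on $(-\infty,c]$ and satisfies
$$
\inf_{t>c}\Lambda(t)>0,\qquad\int_c^\infty\frac{\mathrm{d}t}{\Lambda(t)}\leq1,\qquad\sup_{t>c}\frac{\Lambda(t)}{\Theta(t)}<\infty .
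$$
\item A \emph{$c$-truncation} is a Lipschitz function $\eta:\IR\to\IR$ which vanishes on $(-\infty,c]$, is constant near $+\infty$, and satisfies $\int(\eta')^2\leq1$.
\end{itemize}
\end{definition}

The model $c$-weight is $\Lambda_c(t):=t\log^2(et/c)\,1_{(c,\infty)}(t)$. To reach the optimal result we adapt the weight to the function at hand.

\begin{lemma}\label{weight}
Let $A\subset X$ be a Borel set, $f$ a Borel function and $c>0$. If
$$
\int_{c/4}^\infty\sqrt{\m(A\cap\{f>t\})/t}\Id t<\infty,
$$
then there is a $c$-weight $\Lambda$ with $\int_A\Lambda(2f)\Id\m<\infty$.
\end{lemma}

\begin{proof}
For $j\geq0$ put
$$
t_j:=2^jc,\qquad\mu_j:=\m(A\cap\{f>t_j/2\}),\qquad d_j:=\sqrt{t_j\mu_j}+(j+1)^{-2}.
$$
The part of the given integral over $[t_j/4,t_j/2]$ is at least $\sqrt{t_j\mu_j/8}$, so $\sigma:=\sum_jd_j<\infty$. Define
$$
\Lambda(t):=\sigma\sum_{j:\,t_j<t}t_j/d_j .
$$
On $(t_j,t_{j+1}]$ we have $\Lambda\geq\sigma t_j/d_j$, whence $\int_c^\infty1/\Lambda\leq1$. The bound $d_j\geq(j+1)^{-2}$ gives $\Lambda\leq C\Theta$. Finally, $\int_A\Lambda(2f)\Id\m=\sigma\sum_jt_j\mu_j/d_j\leq\sigma^2$.
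\end{proof}

Given a $c$-weight $\Lambda$ and a $c$-truncation $\eta$, let $k(t):=0$ for $t\leq c$ and
$$
k(t):=\int_c^t\Big(\frac1{\Lambda(s)}+\eta'(s)^2\Big)\Id s\quad\text{for }t>c.
$$
Then $k$ is Lipschitz and nondecreasing, and $0\leq k\leq2$. The Cauchy--Schwarz inequality and the monotonicity of $\Lambda$ give
\begin{align}
(\eta(t)-\eta(s))^2&\leq(t-s)(k(t)-k(s))&&(s,t\in\IR),\label{k1}\\
t-s&\leq\Lambda(t)(k(t)-k(s))&&(c\leq s\leq t),\label{k2}\\
\eta(t)^2\leq tk(t),\qquad\eta(t)^2&\leq(t-c)_+\leq\Lambda(t)&&(t\in\IR).\label{k3}
\end{align}

\begin{lemma}\label{key}
For every $u\in\F$, every cut-off function $\chi$ and every $\lambda\geq0$,
$$
\En_\lambda\big(\chi\eta(u)\big)\leq4\,\En_\lambda\big(u,\chi^2k(u)\big)+68\int_{\{\chi<1\}}\Lambda(u)\Id\Gamma(\chi).
$$
\end{lemma}

\begin{proof}
Since $\F\cap L^\infty$ is an algebra, $\chi\eta(u)$ and $\chi^2k(u)$ belong to $\F$. Put $w:=1_{\{\chi<1\}}\Lambda(u)$. We compare the terms of \eqref{bd} one by one. For the killing term and the $L^2$--term it suffices to note that $\chi^2\eta(u)^2\leq u\chi^2k(u)$, by \eqref{k3}.

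For the local part, recall that $k'=1/\Lambda+(\eta')^2$ on $(c,\infty)$, that $k(u)=0$ on $\{u\leq c\}$, and that $\Gamma^c(\chi)$ does not charge $\{\chi=1\}$. The Cauchy--Schwarz inequality gives
\begin{align*}
\mathrm{d}\Gamma^c(u,\chi^2k(u))&=\chi^2k'(u)\Id\Gamma^c(u)+2\chi k(u)\Id\Gamma^c(u,\chi)\\
&\geq\tfrac12\chi^2\eta'(u)^2\Id\Gamma^c(u)-8w\Id\Gamma^c(\chi).
\end{align*}
Together with \eqref{k3} this yields
\begin{align*}
\mathrm{d}\Gamma^c(\chi\eta(u))&\leq2\chi^2\eta'(u)^2\Id\Gamma^c(u)+2w\Id\Gamma^c(\chi)\\
&\leq4\Id\Gamma^c(u,\chi^2k(u))+34w\Id\Gamma^c(\chi).
\end{align*}

For the jump part, take $x,y\in X$ with $t:=u(x)\geq s:=u(y)$, and put
$$
a:=\chi(x),\quad b:=\chi(y),\quad D:=k(t)-k(s),\quad Q:=(t-s)\big(a^2k(t)-b^2k(s)\big).
$$
We claim that
\begin{equation}\label{twopoint}
Q\geq\tfrac12a^2(t-s)D-8(a-b)^2w(x).
\end{equation}
This is clear if $a\geq b$, or $k(s)=0$, or $s=t$. Otherwise $c<s<t$, $D>0$ and $\delta:=b-a>0$. In particular $a<1$, so $w(x)=\Lambda(t)$. Using $2a\delta k(s)\leq\frac12a^2D+2\delta^2k(s)^2/D$, we get
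$$
a^2k(t)-b^2k(s)=a^2D-(2a\delta+\delta^2)k(s)\geq\tfrac12a^2D-\delta^2\,\frac{k(s)\big(k(s)+k(t)\big)}{D}.
$$
Now \eqref{twopoint} follows from $k\leq2$ and \eqref{k2}.

If $a\neq b$, then one of $a,b$ is less than $1$, so $\eta(s)^2\leq\Lambda(s)\leq w(x)+w(y)$. Hence \eqref{k1} and \eqref{twopoint} give
\begin{align*}
\big(a\eta(t)-b\eta(s)\big)^2&\leq2a^2(\eta(t)-\eta(s))^2+2(a-b)^2\eta(s)^2\\
&\leq4Q+34(a-b)^2\big(w(x)+w(y)\big).
\end{align*}
The first and last expressions are symmetric in $x$ and $y$, so this inequality holds for all pairs. Integrating it against the symmetric measure $J$ completes the proof.
\end{proof}

\begin{theorem}[Caccioppoli inequality]\label{cacc}
Let $\lambda\geq0$ and let $f$ be distributionally $\lambda$--subharmonic. Let $\chi$ be a Lipschitz cut-off function, $\Lambda$ a $c$-weight and $\eta$ a $c$-truncation. If the right side of
$$
\En_\lambda\big(\chi\eta(f)\big)\leq68\int_{\{\chi<1\}}\Lambda(2f)\Id\Gamma(\chi)
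$$
is finite, then $\chi\eta(f)\in\F$ and the inequality holds.
\end{theorem}

\begin{proof}
Take $u_n$ from Lemma \ref{approx} with $K:=\supp(\chi)$. The function $\chi^2k(u_n)$ is nonnegative and vanishes outside $K$ and on $\{u_n\leq0\}$. Therefore
$$
\En_\lambda\big(u_n,\chi^2k(u_n)\big)\leq\int(f_+-u_n)\chi^2k(u_n)\Id\m\leq2\int_K\big(f_+-(u_n)_+\big)_+\Id\m ,
$$
and the last integral tends to $0$ by dominated convergence. With $e_n:=(u_n-f_+)_+$ we have $u_n\leq2\max(f_+,e_n)$, so
$$
\Lambda(u_n)\leq\Lambda(2f)+\Lambda(2e_n)\leq\Lambda(2f)+C\Theta(e_n).
$$
Since $\chi$ is Lipschitz, $\int\Theta(e_n)\Id\Gamma(\chi)\to0$. Lemma \ref{key} now gives
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\En_\lambda\big(\chi\eta(u_n)\big)\leq68\int_{\{\chi<1\}}\Lambda(2f)\Id\Gamma(\chi).
\end{equation}
As $\eta$ is bounded and Lipschitz, $\chi\eta(u_n)\to\chi\eta(f)$ in $L^2$. We conclude by lower semicontinuity.
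\end{proof}

Our first application is to regularity. It is not used in Section \ref{s6}.

\begin{theorem}[Regularity theorem]\label{reg}
Let the space be strongly local, let $\lambda\geq0$ and $f\in L^1_\loc$. Assume one of the following:
\begin{itemize}
\item[(i)] $f$ is locally $\lambda$--shift defective;
\item[(ii)] $f$ is distributionally $\lambda$--subharmonic, and every compact $K\subset X$ has a Lipschitz cut-off function and satisfies $\int_1^\infty\sqrt{\m(K\cap\{f>t\})/t}\Id t<\infty$.
\end{itemize}
Then the following statements hold.

\emph{(a)} If $\omega\in L^2(0,\infty)$ and $\eta_\omega(t):=\int_0^{t_+}\omega(s)\Id s$, then $\eta_\omega(f)\in\F_\loc$.

\emph{(b)} If $1<q<\infty$ and $f_+\in L^q_\loc$, then $(f-c)_+^{q/2}\in\F_\loc$ for all $c\geq0$.

\emph{(c)} If $f_+\in L^2_\loc$, then $f_+$ is weakly $\lambda$--subharmonic.

\noindent In case \emph{(i)}, $f_+$ is locally bounded, so the hypotheses of \emph{(b)} and \emph{(c)} are automatic.
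\end{theorem}

\begin{proof}
Throughout, $\chi$ is a cut-off function, Lipschitz in case (ii), and $K:=\supp(\chi)$. By strong locality, $\Gamma(\chi)$ is carried by $K$.

(a) In case (ii), Lemma \ref{weight} gives a $4$-weight $\Lambda^*$ with $\int_K\Lambda^*(2f)\Id\m<\infty$. In case (i), let $\Lambda^*:=\Lambda_4$. For every $c\in(0,4)$, the function $2\Lambda^*+8\cdot1_{(c,\infty)}$ is a $c$-weight, and it is bounded by $2\Lambda^*+8$. Using these weights we obtain a constant $C$ such that
\begin{equation}\label{lin}
\En\big(\chi\eta_\omega(f)\big)\leq C\|\omega\|_2^2
\end{equation}
for all bounded $\omega$ with compact support in $(0,\infty)$. In case (ii) this is Theorem \ref{cacc}. In case (i), apply Lemma \ref{key} to a bounded $u\in\F$ which equals $f_+$ near $K$; then $\En_\lambda(u,\chi^2k(u))\leq0$ by Proposition \ref{consistent}(c). For all $\omega\in L^2(0,\infty)$ we also have
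$$
\|\chi\eta_\omega(f)\|_2^2\leq\|\omega\|_2^2\int_Kf_+\Id\m .
$$
By density and \eqref{lin}, $\chi\eta_\omega(f)\in\F$ for all such $\omega$. This proves (a).

In case (i), Proposition \ref{consistent}(c) shows that $f_+$ is locally bounded and gives (c). Statement (b) then follows from (a), because $s^{q/2-1}$ is square integrable near $0$. From now on we assume (ii).

(b) The function $f-c$ also satisfies (ii), since for $0\leq\phi\in\T$ the function $H\phi$ has compact support and integral $0$. So let $c=0$. For $j\in\mathbb Z$ put $\eta_j:=\eta_{\omega_j}$, where $\omega_j(s):=\frac q2s^{q/2-1}1_{(2^j,2^{j+1})}(s)$. Then $\|\omega_j\|_2^2\leq C2^{j(q-1)}$. Since $q>1$,
$$
\sum_{j\in\mathbb Z}2^{j(q-1)}\Lambda_{2^j}(t)=t^q\sum_{j:\,2^j<t}(2^j/t)^{q-1}\log^2(et/2^j)\leq Ct^q\qquad(t>0).
$$
Theorem \ref{cacc} therefore gives $\sum_j\En(\chi\eta_j(f))\leq C\int_Kf_+^q\Id\m$.

Let $\xi$ be any Lipschitz cut-off function, and choose $\chi$ equal to $1$ on an open set $V\supset\supp(\xi)$. Put $g_N:=\sum_{|j|\leq N}\eta_j(f)$. The $\omega_j$ are carried by disjoint intervals, so the chain rule gives $\Gamma(g_N)=\sum_{|j|\leq N}\Gamma(\eta_j(f))$. Hence
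$$
\En(\xi g_N)\leq2\,\Gamma(g_N)(V)+2\int g_N^2\Id\Gamma(\xi)\leq C\int_Kf_+^q\Id\m .
$$
As $\xi g_N\to\xi f_+^{q/2}$ in $L^2$, we get $\xi f_+^{q/2}\in\F$.

(c) By (b), $f_+\in\F_\loc$. By regularity it suffices to test with $0\leq\phi\in\F\cap C_c(X)$. Choose $\chi$ equal to $1$ near $\supp(\phi)$, and take $u_n$ from Lemma \ref{approx} for $K$. For $0<2\epsilon<1<M$, let $S$ be the continuous function which is $0$ outside $[\epsilon,2M]$, equals $1$ on $[2\epsilon,M]$, and is affine on the two remaining intervals. Put $P(t):=\int_0^tS$. Testing the inequality for $u_n$ with $\phi S(u_n)$ gives
$$
\En\big(\chi P(u_n),\phi\big)+\int\phi S(u_n)\big((\lambda+1)u_n-f_+\big)\Id\m\leq-\int\phi S'(u_n)\Id\Gamma(u_n).
$$
The right side is at most $\|\phi\|_\infty\En(\chi\eta(u_n))$, where $\eta$ is the $M$-truncation with $\eta'=M^{-1/2}1_{(M,2M)}$. The function $P$ is a multiple of an $\epsilon$-truncation. So by \eqref{limsup} with the weight $\Lambda_\epsilon$, the sequence $\chi P(u_n)$ is bounded in $\F$, and it converges weakly to $\chi P(f)$. Letting $n\to\infty$ and using \eqref{limsup} once more, we obtain
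$$
\int S(f_+)\Id\Gamma^c(f_+,\phi)+\lambda\int\phi S(f)f\Id\m\leq68\|\phi\|_\infty\int\Lambda_M(2f)\Id\Gamma(\chi).
$$
As $M\to\infty$ the right side tends to $0$, because $f_+\in L^2(K,\m)$. Now let $\epsilon\to0$. Since $\Gamma(f_+)$ does not charge $\{f_+=0\}$, we arrive at $\En_\lambda(f_+,\phi)\leq0$.
\end{proof}

\begin{remark}
Case (i) is the regularity theorem \cite[Theorem 5.4]{gpsv} without local smoothing. The weak subharmonicity of $(f-c)_+^{q/2}$ for $q\geq2$, also stated there, follows from (c) and the chain rule. The harmonic function $f(x)=x$ on $\IR$ shows that the local square integrability of $\omega$ in (a) is necessary.
\end{remark}

\section{A proof of the BMS-conjecture on complete spaces}\label{s6}

We return to general regular Dirichlet spaces.

\begin{definition}
A Borel function $f$ satisfies the \emph{tail condition} if
$$
\int_c^\infty\sqrt{\frac{\m\{f>t\}}{t}}\Id t<\infty\quad\text{for all }c>0.
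$$
\end{definition}

By Chebyshev's inequality this holds if $f_+$ is in $L^q$, or in weak $L^q$, for some $q\in(1,\infty)$. By the Cauchy--Schwarz inequality it holds if $f_+\log^{1+\epsilon}(e+f_+)\in L^1$ for some $\epsilon>0$. The same integral taken over $(0,\infty)$ defines the Lorentz space $L^{1,1/2}$.

\begin{proposition}\label{kernel}
Let the space be complete and $\lambda\geq0$. Let $f$ be distributionally $\lambda$--subharmonic and satisfy the tail condition. Then for all $0<c<M$, the function $v:=(f\wedge M-c)_+$ belongs to $\F$, and $\En_\lambda(v)=0$.
\end{proposition}

\begin{proof}
We have $v=\sqrt{M-c}\;\eta(f)$ for a $c$-truncation $\eta$. Also $v\in L^2$, because $\m\{f>c\}<\infty$. By Lemma \ref{weight} there is a $c$-weight $\Lambda$ with $\Lambda(2f)\in L^1$. Choose compact sets $K_j\uparrow X$ and cut-off functions $\chi_j$ for $K_j$ with $\Gamma(\chi_j)\leq C\m$. Theorem \ref{cacc} gives
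$$
\En_\lambda(\chi_jv)\leq68\,C(M-c)\int_{X\setminus K_j}\Lambda(2f)\Id\m\longrightarrow0 .
$$
Since $\chi_jv\to v$ in $L^2$, the claim follows by lower semicontinuity.
\end{proof}

Recall that the space is \emph{irreducible} if its semigroup has no nontrivial invariant sets. In this case every $v\in\F$ with $\En(v)=0$ is constant \cite[Lemma 2.1]{hkls}. Letting $c\to0$ and $M\to\infty$ in Proposition \ref{kernel}, we obtain:

\begin{theorem}[Liouville theorem]\label{liouville}
Let the space be complete and irreducible. If $f$ is distributionally $0$--subharmonic and satisfies the tail condition, then $f_+$ is constant.
\end{theorem}

By Proposition \ref{consistent}(b), this applies to all weakly subharmonic functions in $L^q$, $1<q<\infty$. For $\lambda>0$, irreducibility is not needed:

\begin{theorem}[BMS-conjecture]\label{bmsthm}
Let $(X,\m,\En,\F)$ be a complete regular Dirichlet space and $\lambda>0$. If $f\in L^1_\loc$ is distributionally $\lambda$--superharmonic and
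$$
\int_c^\infty\sqrt{\frac{\m\{f<-t\}}{t}}\Id t<\infty\quad\text{for all }c>0,
$$
then $f\geq0$. In particular, this conclusion holds if $f_-\in L^{1,1/2}$, or if $f_-\in L^q$ for some $q\in(1,\infty)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{kernel} to $-f$. As $\lambda>0$, it gives $v=0$, that is, $-f\leq c$. Since $c>0$ is arbitrary, $f\geq0$.
\end{proof}

\begin{corollary}
\emph{(a)} Let the space be strongly local and intrinsically complete. If $f$ is locally $1$--shift defective and satisfies the tail condition, then $f\leq0$.

\emph{(b)} On every complete space, $\T$ is an operator core for $H$.
\end{corollary}

\begin{proof}
(a) By Example \ref{ex1} and Proposition \ref{consistent}(b),(c), Theorem \ref{bmsthm} applies to $-f_+$.

(b) If $f\in L^2$ is orthogonal to $(H+1)\T$, then both $f$ and $-f$ are distributionally $1$--superharmonic, so $f=0$. Hence $(H+1)\T$ is dense in $L^2$.
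\end{proof}

Part (a) contains the BMS theorem of \cite[Theorem 7.5]{gpsv}, with local smoothing and irreducibility removed.

\begin{remark}
Theorem \ref{cacc} also applies to some incomplete spaces. Suppose that compact sets $K_j\uparrow X$ have Lipschitz cut-off functions with $\Gamma(\chi_j)\leq(C+\gamma_j)\m$, where $(\gamma_j)$ is bounded in $L^r$ for some $r\in(1,\infty)$. Let $r':=r/(r-1)$. If $f_+\in L^q$ with $r'<q<\infty$, then $\Lambda_c(2f)\in L^1\cap L^{r'}$. By H\"older's inequality, the proof of Proposition \ref{kernel} goes through with the weight $\Lambda_c$. So such a space is $L^q$-positivity preserving for $r'<q<\infty$. For manifolds this corresponds to the parabolicity criterion of \cite{pvv}.
\end{remark}

\appendix
\section{Optimality of the tail condition}

\begin{theorem}\label{sharp}
Let $\mu:(0,\infty)\to[0,\infty]$ be nonincreasing, with $\int_c^\infty\sqrt{\mu(t)/t}\Id t=\infty$ for some $c>0$. Then in every dimension $n\geq2$ there are a complete connected Riemannian manifold and a smooth nonconstant function $u>0$ on it such that
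$$
\Delta u=u\qquad\text{and}\qquad\m\{u>t\}\leq\mu(t)\quad\text{for all }t>0 .
$$
\end{theorem}

Thus $f=-u$ is a counterexample to \eqref{pp}, and $u$ is one to the Liouville property.

\begin{proof}
Let $0<T\leq\infty$, and let $p>0$ be a smooth function on $(0,T)$ which is integrable neither near $0$ nor near $T$. Choose a solution $h>0$ of $h'(t)=tp(t)^2h(t)$. Let $Y$ be a flat torus of dimension $n-1$, which is the product of a circle with coordinate $\theta$ and a flat torus with metric $g_0$. Equip $X:=(0,T)\times Y$ with the metric
$$
p(t)^2\Id t^2+h(t)^2p(t)^2\Id\theta^2+g_0 .
$$
This metric is complete, since a primitive of $p$ is a proper function with gradient of length $1$. Its volume density is $hp^2$. The coordinate function $u:=t$ satisfies
$$
\Delta u=\frac{h'}{hp^2}=u,\qquad\m\{u>t\}=\mathrm{vol}(Y)\int_t^Thp^2\Id s .
$$
If $\mu(T)=\infty$ for some $T<\infty$, we use this $T$ and any such $p$, and we are done. So let $\mu$ be finite. It is then strictly positive, and we take $T=\infty$. As $\mathrm{vol}(Y)$ can be made arbitrarily small, it suffices to find $p$ with
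\begin{equation}\label{goal}
\int_t^\infty hp^2\Id s\leq C\mu(t)\quad\text{for all }t>0.
\end{equation}

The assumption gives $\sum_j\sqrt{2^j\mu(2^j)}=\infty$. For $j\geq0$ put
$$
\nu_j:=\tfrac12(1+2^{-j})\min\big(\mu(2^j),2^{-j}\big),\qquad a_j:=\sqrt{2^j(\nu_j-\nu_{j+1})} .
$$
Then $\nu_j$ decreases strictly to $0$, $\nu_j\leq\mu(2^j)$, $\sum_j\sqrt{2^j\nu_j}=\infty$ and $0<a_j\leq1$. From $\sqrt{\nu_j}\leq\sum_{i\geq j}2^{-i/2}a_i$ we get $\sum_j\sqrt{2^j\nu_j}\leq4\sum_ia_i$, so $\sum_ia_i=\infty$. By the Abel--Dini theorem, the numbers $d_j:=a_0a_j/(a_0+\dots+a_j)$ satisfy
$$
0<d_j\leq a_j,\qquad\sum_jd_j=\infty,\qquad\sum_jd_j^2<\infty .
$$

Let $\zeta\geq0$ be smooth with $\{\zeta>0\}=(1/4,1)$. Choose a smooth $p>0$ with $p(t)=2/t$ near $0$ and
$$
p(t)=\sum_{j\geq0}d_j2^{-j}\zeta(2^{-j}t)\quad\text{for }t\geq1.
$$
At most two terms of this sum are nonzero at any point. Hence $\int_1^\infty p=\infty$ and $\int_1^\infty tp^2\Id t\leq C\sum_jd_j^2<\infty$, so that $h$ is bounded. For $2^{i-1}\leq t<2^i$ with $i\geq1$, we get
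$$
\int_t^\infty hp^2\Id s\leq C\sum_{j\geq i}2^{-j}d_j^2\leq C\sum_{j\geq i}(\nu_j-\nu_{j+1})=C\nu_i\leq C\mu(t).
$$
Near $0$, $h$ is a multiple of $t^4$, so $hp^2$ is integrable there. Since $\mu(t)\geq\mu(1)>0$ for $t\leq1$, \eqref{goal} follows.
\end{proof}

\begin{example}
Let $\mu$ be bounded, with $\mu(t)=t^{-1}(\log t\,\log\log t)^{-2}$ for large $t$. Theorem \ref{sharp} gives a counterexample to \eqref{pp} on a complete surface of finite area, which lies in $L\log L$ and in $L^{1,r}$ for every $r>1/2$. Together with Theorem \ref{bmsthm}, this shows that all complete Dirichlet spaces are $L^{1,r}$-positivity preserving if and only if $r\leq1/2$.
\end{example}

\end{document}
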